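\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\textwidth20mm \advance\hoffset-10mm
\advance\textheight20mm \advance\voffset-10mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\Scal{\operatorname{Scal}}
\newcommand\vol{\operatorname{vol}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Positive translation on compact manifolds]
{A positive generalized translation operator on compact Riemannian manifolds
and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


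\begin{abstract}
We prove that on every closed Riemannian manifold the Bessel multiplier
$j_\nu(t\sqrt{-\Delta})$ of sufficiently large order $\nu$ is a positive
operator for all $t\ge0$. It is therefore an $L^p$-contractive generalized
translation with unit speed of propagation. As applications, we obtain the
positivity of Riesz means of large order, which answers a question of Gariboldi
and Gigante, the complete monotonicity in $1/s$ of the heat kernel multiplied
by $s^{\nu+1}$, and the Jackson inequality in $L^p$, $1\le p\le2$, with the
sharp constant. We also show that the Euclidean order $\nu=n/2-1$ suffices only
for flat manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of radial harmonic analysis on $\R^n$ rests on the fact that the mean over
spheres of radius $t$ is both a positive operator and a function of the
Laplacian, namely $j_{n/2-1}(t\sqrt{-\Delta})$, where $j_\nu$ is the normalized
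Bessel function. More generally, $j_\nu(t\sqrt{-\Delta})$ is positive on $\R^n$
for $\nu\ge n/2-1$. This is the maximum principle for the
Euler--Poisson--Darboux equation; see A.~Weinstein \cite{Wei57} and
\cite[Chap.~4]{ProWei67}. Positive translations that are functions of the
Laplacian are also available on compact symmetric spaces of rank one (see, e.g.,
S.S.~Platonov \cite{Pla09}) and for the Dunkl Laplacian (M.~R\"osler
\cite{Ros03}).

A general compact manifold has no known product formula for its eigenfunctions.
Means over geodesic spheres are positive, but need not commute with the
Laplacian. The heat semigroup is positive, but propagates with infinite speed.
As a result, even the existence of an analogue of the Fej\'er kernel has
remained open. B.~Gariboldi and G.~Gigante \cite[Sect.~1]{GarGig22} asked
whether every compact manifold carries nonnegative kernels
\begin{equation}\label{GG}
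K_X(x,y)=\sum_{k=0}^X a(\lambda_k,\lambda_X)\varphi_k(x)\varphi_k(y)
\end{equation}
with $a(0,\lambda_X)=1$, $K_X(x,x)\gtrsim X$ and, if possible, $0\le a\le1$.
Here $\varphi_k$ are the eigenfunctions of the Laplacian. They constructed
kernels that are nonnegative up to an error term.

We show that the missing translation exists on every closed manifold $M$: for
$\nu$ large enough, $j_\nu(t\sqrt{-\Delta})$ is positive for \emph{all} $t\ge0$.
Consequently, there is a finite dimension $N$ such that every radial positive
definite function on $\R^N$ defines a positive operator on $M$. In particular,
the kernels of Riesz means of large order are nonnegative, and they solve the
problem above.

For small $t$, positivity is read off the Hadamard parametrix. The difficulty is
to pass beyond the injectivity radius, where caustics appear. We avoid
describing them. An identity for Bessel functions shows that multiplying
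$\nu+1$ by $m$ multiplies the length of the interval of positivity by $\sqrt m$.
This is exactly the range of $t$ beyond which the operator is uniformly close to
the heat semigroup at times bounded away from zero.

We give two further applications. The first concerns the heat kernel $p_s$. We
prove that $s^{\nu+1}p_s(x,y)$ is completely monotone in $1/s$, and deduce
inequalities of Li--Yau type of every order and a pointwise bound for complex
time. This bound shows that only flat manifolds admit the order $\nu=n/2-1$. The
second application is the Jackson inequality with the sharp constant
$2^{1/p-1}$, $1\le p\le2$. It was proved for the circle by N.I.~Chernykh
\cite{Che67,Che92} and for the sphere by D.V.~Gorbachev \cite{Gor99}.

Section~2 collects the notation and the known results that we need. The
positivity of the translation is proved in Section~3. Radial multipliers and
Riesz means are treated in Section~4. Section~5 is devoted to the heat kernel
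and to the characterization of flat manifolds, and Section~6 to Jackson's
inequality.

\bigskip
\section{Notation}

Let $M$ be a smooth compact connected Riemannian manifold without boundary, of
dimension $n\ge2$. We write $d(x,y)$ for the distance, $dx$ for the volume
measure and $\Scal$ for the scalar curvature. Let $L=-\Delta$, and let
$\{\varphi_k\}_{k\ge0}$ be a real orthonormal basis of $L^2(M)$ with
\[
L\varphi_k=\lambda_k^2\varphi_k,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots.
\]
For a bounded function $h$ on $[0,\infty)$ put
$h(\sqrt L)f=\sum_kh(\lambda_k)\<f,\varphi_k\>\varphi_k$. If $f\in C^\infty(M)$,
this series converges absolutely and uniformly, with all derivatives. The
operator $h(\sqrt L)$ is called \emph{positive} if it maps nonnegative smooth
functions to nonnegative functions.

The heat kernel
$p_\zeta(x,y)=\sum_ke^{-\zeta\lambda_k^2}\varphi_k(x)\varphi_k(y)$ is holomorphic
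for $\Re\zeta>0$ and strictly positive for $\zeta=s>0$. By the semigroup
property, $\min_{M\times M}p_s$ is nondecreasing in $s$ and
$\max_{M\times M}p_s$ is nonincreasing.

Let $\chi_+^b(\tau)=\tau_+^b/\Gamma(b+1)$, extended to an entire family of
distributions in $b$. For $c>0$ let
\[
I^cF(\tau)=\frac1{\Gamma(c)}\int_0^\tau(\tau-\rho)^{c-1}F(\rho)\,d\rho .
\]
The symbol $\lesssim$ hides a constant that may depend on $M$ and on fixed
parameters such as $\nu$, and $\asymp$ denotes a two-sided estimate of this kind.

We use the following classical facts: the local Weyl law \cite{Hor68}, the
small-time behaviour of the heat kernel \cite{BGM71,LiYau86}, and the Hadamard
parametrix (\cite{Ber77}, \cite[Theorem~3.1.5]{Sog14}).

\begin{proposition}\label{facts}
\textup{(1)} Uniformly in $x\in M$ and $R\ge0$,
$\sum_{\lambda_k\le R}\varphi_k(x)^2\asymp(1+R)^n$. In particular,
\begin{equation}\label{weyl}
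\sup_{x,y\in M}\sum_k(1+\lambda_k^2)^{-n}|\varphi_k(x)\varphi_k(y)|<\infty .
\end{equation}

\textup{(2)} For $0<s\le1$ one has $p_s(x,y)\lesssim s^{-n/2}e^{-d(x,y)^2/(5s)}$.
As $s\to0$,
\begin{gather*}
(4\pi s)^{n/2}p_s(x,x)=1+\tfrac16\Scal(x)\,s+O(s^2),\\
(4\pi s)^{n/2}p_s\bigl(x,\exp_x(\sqrt s\,v)\bigr)\to e^{-|v|^2/4},\qquad v\in T_xM.
\end{gather*}

\textup{(3)} The kernel of $\cos(t\sqrt L)$ is supported in $\{d(x,y)\le|t|\}$.
There are $K\in\N$, a number $\varepsilon>0$ less than the injectivity radius,
and smooth functions $u_0,\dots,u_K$ on $M\times M$, with $u_0>0$ on
$\{d\le\varepsilon\}$, such that for $0<t<\varepsilon$ this kernel equals
\begin{equation}\label{had}
t\sum_{l=0}^Ku_l(x,y)\,\chi_+^{l-(n+1)/2}\bigl(t^2-d(x,y)^2\bigr)+\mathcal R(t,x,y),
\end{equation}
where $\mathcal R$ is continuous and bounded.
\end{proposition}

The function $\mathcal R$ vanishes for $d(x,y)>t$, because the kernel and all the
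other terms in \eqref{had} do.

The normalized Bessel function is
\[
j_\nu(r)=\Gamma(\nu+1)\sum_{l=0}^\infty\frac{(-r^2/4)^l}{l!\,\Gamma(\nu+l+1)},
\qquad j_{-1/2}(r)=\cos r .
\]
For $\nu>-1/2$ it is given by Poisson's integral \cite[Sect.~3.3]{Wat44}
\begin{equation}\label{poisson}
j_\nu(r)=\frac{\Gamma(\nu+1)}{\sqrt\pi\,\Gamma(\nu+1/2)}
\int_{-1}^1\cos(rv)(1-v^2)^{\nu-1/2}\,dv .
\end{equation}
Hence $|j_\nu(r)|<1$ for $r>0$, and $j_\nu(r)\to0$ as $r\to\infty$. The mean of
$e^{i\<x,\xi\>}$ over the sphere $|x|=t$ in $\R^N$ equals $j_{N/2-1}(t|\xi|)$.

For $a\ge1/2$ and $\tau>0$ set
\[
W_a(\tau,\lambda)=\frac{\tau^{a-1}}{\Gamma(a)}\,j_{a-1}(\lambda\sqrt\tau)
=\sum_{l=0}^\infty\frac{(-\lambda^2/4)^l\,\tau^{a+l-1}}{l!\,\Gamma(a+l)} .
\]
Termwise integration gives the formulas of Sonine and Weber,
\begin{gather}
I^cW_a(\cdot,\lambda)=W_{a+c}(\cdot,\lambda),\qquad c>0,\label{sonine}\\
\int_0^\infty e^{-z\tau}W_a(\tau,\lambda)\,d\tau=z^{-a}e^{-\lambda^2/(4z)},
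\qquad \Re z>0.\label{weber}
\end{gather}

\bigskip
\section{Generalized translation operator}

For $\nu>-1/2$ and $t\ge0$ let
\[
T_\nu^t=j_\nu(t\sqrt L).
\]
For smooth $f$, the function $u(t,x)=T^t_\nu f(x)$ solves the
Euler--Poisson--Darboux problem
\[
\partial_t^2u+\frac{2\nu+1}t\,\partial_tu=\Delta u,\qquad
u|_{t=0}=f,\quad \partial_tu|_{t=0}=0 .
\]

\begin{definition}
A number $\nu>-1/2$ is \emph{admissible} if $T^t_\nu$ is positive for every
$t\ge0$. The infimum of the admissible numbers is denoted by $\nu(M)$.
\end{definition}

By \eqref{sonine}, any number larger than an admissible one is admissible. By
continuity in $\nu$, the admissible set is closed in $(-1/2,\infty)$.

\begin{theorem}\label{main}
For every closed Riemannian manifold $M$ one has $\nu(M)<\infty$.
\end{theorem}

\begin{remark}
(i) We shall see in Theorem~\ref{flat} that $\nu(M)\ge n/2-1$. So the admissible
numbers form the half-line $[\nu(M),\infty)$.

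(ii) We do not obtain an explicit bound for $\nu(M)$. No bound in terms of the
dimension alone is possible; see Remark~\ref{hyp}.
\end{remark}

The proof needs three lemmas. The first is a routine consequence of the
parametrix. A closely related use of \eqref{had} is made in \cite{GarGig22}.

\begin{lemma}\label{local}
If $a>n/2$, there is $t_0>0$ such that $T^t_{a-1}$ is positive for $0\le t\le t_0$.
\end{lemma}

\begin{proof}
Fix $x\in M$ and $F\in C^\infty(M)$. For $0<\tau<\varepsilon^2$ put
\[
G_b[F](\tau)=\int_M\chi_+^b\bigl(\tau-d(x,y)^2\bigr)F(y)\,dy .
\]
The substitution $y=\exp_x(\sqrt\tau\,v)$ gives
\[
G_b[F](\tau)=\tau^{b+n/2}\,\bigl\<\chi_+^b(1-|v|^2),\widetilde F(\sqrt\tau\,v)\bigr\>,
\]
where $\widetilde F$ is $F\circ\exp_x$ multiplied by the Jacobian of $\exp_x$.
The last pairing is entire in $b$ and continuous in $\tau\in[0,\varepsilon^2)$,
locally uniformly in $b$. Therefore $I^cG_b[F](\tau)$ is holomorphic for
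$\Re b>-n/2-1$. For $\Re b>-1$, Fubini's theorem yields
\begin{equation}\label{shift}
I^cG_b[F]=G_{b+c}[F],
\end{equation}
and by analytic continuation \eqref{shift} holds for $\Re b>-n/2-1$.

Since $W_{1/2}(\tau,\lambda)=(\pi\tau)^{-1/2}\cos(\lambda\sqrt\tau)$, formula
\eqref{had} says that, for smooth $f$,
\[
\sqrt\pi\,W_{1/2}(\tau,\sqrt L)f(x)=\sum_{l=0}^KG_{l-(n+1)/2}[u_l(x,\cdot)f](\tau)
+\tau^{-1/2}\int_M\mathcal R(\sqrt\tau,x,y)f(y)\,dy .
\]
Apply $I^{a-1/2}$ and use \eqref{sonine} and \eqref{shift}. Writing $d=d(x,y)$,
we find that $\sqrt\pi\,W_a(\tau,\sqrt L)$ has the integrable kernel
\begin{equation}\label{ker}
\sum_{l=0}^Ku_l(x,y)\,\chi_+^{a-n/2-1+l}(\tau-d^2)+\mathcal R_a(\tau,x,y).
\end{equation}
Here $\mathcal R_a=0$ for $d^2\ge\tau$, and for $d^2<\tau$
\[
|\mathcal R_a(\tau,x,y)|\lesssim
\int_{d^2}^\tau(\tau-\rho)^{a-3/2}(\rho-d^2)^{-1/2}\,d\rho\lesssim(\tau-d^2)^{a-1}.
\]
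As $n\ge2$, the kernel \eqref{ker} equals
\[
\chi_+^{a-n/2-1}(\tau-d^2)\bigl(u_0(x,y)+O(\tau)\bigr),
\]
uniformly in $x$ and $y$. The first factor is a nonnegative function because
$a>n/2$, and the second is positive for small $\tau$.
\end{proof}

The next lemma enlarges the interval of positivity. The identity behind it is an
iterated form of Sonine's second finite integral \cite[Sect.~12.13]{Wat44}.

\begin{lemma}\label{spread}
Let $a>1/2$ and $m\in\N$. If $T^t_{a-1}$ is positive for $0\le t\le t_0$, then
$T^t_{ma-1}$ is positive for $0\le t\le\sqrt m\,t_0$.
\end{lemma}

\begin{proof}
We have
\[
z^{-ma}e^{-r^2/(4z)}=\bigl(z^{-a}e^{-r^2/(4mz)}\bigr)^m .
\]
By \eqref{weber} and the uniqueness of the Laplace transform, $W_{ma}(\cdot,r)$
is the $m$-th convolution power of $W_a(\cdot,r/\sqrt m)$. At $\tau=1$ this reads
\[
j_{ma-1}(r)=\int\prod_{i=1}^mj_{a-1}\Bigl(r\sqrt{\frac{w_i}m}\Bigr)\,dP(w),
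\]
where $P$ is the probability measure on the simplex $\{w_i\ge0,\ \sum w_i=1\}$
with density proportional to $\prod w_i^{a-1}$. Putting $r=t\lambda_k$, we get,
for smooth $f$,
\[
T^t_{ma-1}f=\int T_{a-1}^{t\sqrt{w_1/m}}\cdots T_{a-1}^{t\sqrt{w_m/m}}f\,dP(w).
\]
If $t\le\sqrt m\,t_0$, every factor on the right is positive.
\end{proof}

The last lemma is the familiar Gaussian limit of Bessel functions, in a weighted
norm.

\begin{lemma}\label{gauss}
As $b\to\infty$,
\[
\eta_b:=\sup_{r\ge0}\,(1+r^2)^n\bigl|j_{b-1}(2\sqrt b\,r)-e^{-r^2}\bigr|\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{poisson},
\[
j_{b-1}(2\sqrt b\,r)-e^{-r^2}=\int_\R\cos(2rw)\bigl(\psi_b(w)-\psi(w)\bigr)\,dw,
\]
where
\[
\psi_b(w)=\frac{\Gamma(b)}{\sqrt{\pi b}\,\Gamma(b-1/2)}
\Bigl(1-\frac{w^2}b\Bigr)_+^{b-3/2},\qquad \psi(w)=\frac{e^{-w^2}}{\sqrt\pi}.
\]
Let $b\ge4n+3$ and $0\le l\le2n$. Then $\psi_b\in C^{2n}(\R)$ and
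\[
\psi_b^{(l)}(w)=Q_{l,b}(w)\,(1-w^2/b)_+^{b-3/2-l},
\]
where the polynomials $Q_{l,b}$, of degree at most $l$, satisfy
\[
Q_{l+1,b}=\Bigl(1-\frac{w^2}b\Bigr)Q_{l,b}'-2w\,\frac{b-3/2-l}b\,Q_{l,b}.
\]
By induction, their coefficients converge as $b\to\infty$ to those of
$e^{w^2}\psi^{(l)}$. Also $(1-w^2/b)_+^{b-3/2-l}\le e^{-w^2/2}$. By dominated
convergence, $\psi_b^{(l)}\to\psi^{(l)}$ in $L^1(\R)$ for $0\le l\le2n$. It
remains to integrate by parts $2n$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $a>n/2$ and take $t_0$ from Lemma~\ref{local}. Let $b=ma$ with $m\in\N$. By
Lemma~\ref{spread}, $T^t_{b-1}$ is positive for $t\le\sqrt m\,t_0$.

Now let $t\ge\sqrt m\,t_0$ and put $s=t^2/(4b)$. Then
\[
s\ge s_0:=\frac{t_0^2}{4a},
\]
and $s_0$ does not depend on $m$. Lemma~\ref{gauss} with $r=\sqrt s\,\lambda_k$
gives
\[
\bigl|j_{b-1}(t\lambda_k)-e^{-s\lambda_k^2}\bigr|\le\eta_b(1+s_0\lambda_k^2)^{-n}.
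\]
In view of \eqref{weyl}, the operator $T^t_{b-1}$ has a continuous kernel, which
is at least
\[
p_s(x,y)-C\eta_b\ \ge\ \min_{M\times M}p_{s_0}-C\eta_b .
\]
The constant $C$ is independent of $m$ and $t$. The right-hand side is positive
for large $m$, and then $b-1$ is admissible.
\end{proof}

\begin{corollary}\label{markov}
Let $\nu$ be admissible and $t\ge0$. There are probability measures
$\sigma_{x,t}$, supported in $\{y\colon d(x,y)\le t\}$, such that
\[
T_\nu^tf(x)=\int_Mf(y)\,d\sigma_{x,t}(y),\qquad f\in C(M).
\]
Moreover, $\|T^t_\nu f\|_p\le\|f\|_p$ for $1\le p\le\infty$.
\end{corollary}

\begin{proof}
Since $T_\nu^t$ is positive and $T^t_\nu1=1$, it is a contraction in the uniform
norm, and the Riesz representation theorem gives $\sigma_{x,t}$. The statement on
the support follows from \eqref{poisson} and Proposition~\ref{facts}\,(3).
Self-adjointness gives the bound in $L^1$, and duality and interpolation give it
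for the remaining $p$. This last step is the one used for the Dunkl translation
in \cite[Sect.~3]{GIT19}.
\end{proof}

\bigskip
\section{Radial multipliers and positivity of the Riesz means}

In this section and in Section~6, $N$ is a fixed integer with $N\ge2\nu(M)+2$,
and
\[
T^t=T^t_{N/2-1}.
\]

\begin{theorem}\label{transfer}
Let $\mu$ be a finite complex measure on $\R^N$ with radial Fourier transform
$h(|\xi|)=\int e^{i\<x,\xi\>}\,d\mu(x)$. Then, for $r>0$ and $1\le p\le\infty$,
\[
\|h(r\sqrt L)f\|_p\le|\mu|(\R^N)\,\|f\|_p .
\]
If $\mu\ge0$, the operator $h(r\sqrt L)$ is positive. If $\mu$ is supported in
$\{|x|\le1\}$, the kernel of this operator is supported in $\{d(x,y)\le r\}$.
\end{theorem}

\begin{remark}
By Schoenberg's theorem \cite{Sch38}, a radial function that is positive definite
in \emph{all} dimensions is a mixture of Gaussians. For such functions positivity
follows from that of the heat semigroup, but none of them, apart from zero, has
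compact support. Theorem~\ref{transfer} shows that a single finite dimension is
enough.
\end{remark}

\begin{proof}
Averaging over the directions of $\xi$, we get
$h(\lambda)=\int j_{N/2-1}(\lambda|x|)\,d\mu(x)$. Hence
$h(r\sqrt L)=\int T^{r|x|}\,d\mu(x)$, and Corollary~\ref{markov} applies.
\end{proof}

\begin{theorem}\label{riesz}
Let $\delta\ge(N+1)/2$. For all $R>0$ and $x,y\in M$,
\[
S_R^\delta(x,y):=\sum_{\lambda_k<R}\Bigl(1-\frac{\lambda_k}R\Bigr)^\delta
\varphi_k(x)\varphi_k(y)\ge0,\qquad S^\delta_R(x,x)\asymp(1+R)^n .
\]
\end{theorem}

\begin{remark}
(i) For $X\ge1$, the kernel $K_X=S^\delta_{\lambda_X}$ is of the form \eqref{GG},
with $a(0,\lambda_X)=1$ and $0\le a\le1$. By Proposition~\ref{facts}\,(1),
$K_X(x,x)\asymp(1+\lambda_X)^n\gtrsim X$. Thus the question in \cite{GarGig22}
has a positive answer on every closed manifold.

(ii) Nonnegative kernels of Fej\'er type were known for compact Lie groups
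(G.~Travaglini \cite{Tra94}) and for compact two-point homogeneous spaces; see the
discussion in \cite{GarGig22}.
\end{remark}

\begin{proof}
The function $(1-|\xi|)_+^\delta$ is positive definite on $\R^N$ for
$\delta\ge(N+1)/2$ \cite{Ask73,Gol81}. By Bochner's theorem and
Theorem~\ref{transfer}, the operator with the smooth kernel $S_R^\delta$ is
positive, so the kernel is nonnegative. On the diagonal,
\[
2^{-\delta}\sum_{\lambda_k\le R/2}\varphi_k(x)^2\le S_R^\delta(x,x)
\le\sum_{\lambda_k\le R}\varphi_k(x)^2,
\]
and Proposition~\ref{facts}\,(1) completes the proof.
\end{proof}

\bigskip
\section{Complete monotonicity of the heat kernel}

A smooth function $F$ on $(0,\infty)$ is \emph{completely monotone} if
$(-1)^lF^{(l)}\ge0$ for all $l\ge0$. By Bernstein's theorem, this happens exactly
when $F$ is the Laplace transform of a positive measure on $[0,\infty)$.

\begin{theorem}\label{cm}
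Let $a>1/2$. The number $a-1$ is admissible if and only if
$z\mapsto z^{-a}p_{1/(4z)}(x,y)$ is completely monotone for all $x,y\in M$. In
that case, for $s>0$ and $l=0,1,2,\dots$,
\begin{equation}\label{liyau}
(s^2\partial_s)^l\bigl(s^ap_s(x,y)\bigr)\ge0,
\end{equation}
and for $\zeta=|\zeta|e^{i\theta}$ with $|\theta|<\pi/2$,
\begin{equation}\label{complex}
|p_\zeta(x,y)|\le(\cos\theta)^{-a}\,p_{|\zeta|/\cos\theta}(x,y).
\end{equation}
\end{theorem}

\begin{remark}
By Theorem~\ref{main}, inequalities \eqref{liyau} and \eqref{complex} hold on
every closed manifold, with one exponent $a$ for all $l$, all times and all pairs
of points, including the cut locus. For $l=1$, \eqref{liyau} says that
$\Delta p_s\ge-ap_s/s$. Inequalities of this first-order kind follow from the
gradient estimates of P.~Li and S.-T.~Yau \cite{LiYau86}; see also Q.S.~Zhang
\cite{Zha21}.
\end{remark}

\begin{proof}
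For smooth $f$, formula \eqref{weber} gives
\begin{equation}\label{lap}
z^{-a}\int_Mp_{1/(4z)}(x,y)f(y)\,dy
=\frac1{\Gamma(a)}\int_0^\infty e^{-z\tau}\tau^{a-1}\,T_{a-1}^{\sqrt\tau}f(x)\,d\tau .
\end{equation}
Suppose that $a-1$ is admissible, and take $f=p_\rho(\cdot,y)$, $\rho>0$. Then
$z^{-a}p_{\rho+1/(4z)}(x,y)$ is completely monotone, and we let $\rho\to0$.

Conversely, if the kernel is completely monotone, so is the left-hand side of
\eqref{lap} for $f\ge0$. By Bernstein's theorem and the uniqueness of the Laplace
transform, the continuous function $T^{\sqrt\tau}_{a-1}f(x)$ is nonnegative.

Inequality \eqref{liyau} restates complete monotonicity, since
$-\partial_z=4s^2\partial_s$ for $s=1/(4z)$. Finally, the representation
\[
p_{1/(4z)}(x,y)=z^a\int_0^\infty e^{-z\tau}\,dm_{x,y}(\tau),\qquad m_{x,y}\ge0,
\]
extends analytically to $\Re z>0$. It gives
$|p_{1/(4z)}|\le(|z|/\Re z)^a\,p_{1/(4\Re z)}$, which is \eqref{complex}.
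\end{proof}

\begin{remark}\label{hyp}
There are closed hyperbolic surfaces with arbitrarily large injectivity radius,
and their heat kernels on the diagonal tend to that of the hyperbolic plane. The
latter decays exponentially as $s\to\infty$. Hence no fixed $a$ makes
$s^ap_s(x,x)$ nondecreasing on all these surfaces, and $\nu(M)$ is unbounded
already for $n=2$.
\end{remark}

We now determine when the Euclidean order is admissible.

\begin{theorem}\label{flat}
One has $\nu(M)\ge n/2-1$, with equality if and only if $M$ is flat.
\end{theorem}

\begin{remark}
The proof relies on the theorem of E.~Hopf and L.W.~Green \cite{Gre58}: if a
closed manifold has no conjugate points, then $\int_M\Scal\,dx\le0$, with equality
only for flat metrics.
\end{remark}

\begin{proof}
If $a-1$ is admissible, then $s^ap_s(x,x)$ is nondecreasing by \eqref{liyau}.
Since $p_s(x,x)\sim(4\pi s)^{-n/2}$ as $s\to0$, this forces $a\ge n/2$.

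If $M$ is flat, each $\varphi_k$ lifts to a solution of
$\Delta\varphi+\lambda_k^2\varphi=0$ on $\R^n$. Its mean over a sphere of radius
$t$ is $j_{n/2-1}(t\lambda_k)$ times its value at the centre. So $T^t_{n/2-1}$ is
the Euclidean spherical mean of the lifted function, and it is positive.

Suppose now that $n/2-1$ is admissible. Then $s^{n/2}p_s(x,x)$ is nondecreasing,
and Proposition~\ref{facts}\,(2) gives $\Scal\ge0$. By the Hopf--Green theorem, it
is enough to show that $M$ has no conjugate points.

Fix $x\in M$. For $0<h<1$ put
\[
v_h=h^{n/2}p_{h^2}(x,\cdot),\qquad
w_h=e^{-ihL/2}v_h=h^{n/2}p_\zeta(x,\cdot),\qquad \zeta=h^2+\frac{ih}2 .
\]
For this $\zeta$ we have $\cos\theta\ge h/2$ and $|\zeta|/\cos\theta=h^2+1/4$.
Inequality \eqref{complex} with $a=n/2$ yields
\begin{equation}\label{bounded}
\|w_h\|_\infty\le2^{n/2}\max_{M\times M}p_{1/4}=:C_0 .
\end{equation}

By Proposition~\ref{facts}\,(2) and dominated convergence, $v_h$ differs by $o(1)$
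in $L^2(M)$ from the function given in a normal chart at $x$ by
$h^{-n/2}g(y/h)$, where $g(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$. The Fourier transform of
$g$ is $e^{-|\xi|^2}$. Thus, if $B_h$ is a semiclassical pseudodifferential
operator of order zero with principal symbol $b\in C_c^\infty(T^*M)$, then
\begin{equation}\label{defect}
\<B_hv_h,v_h\>\to(2\pi)^{-n}\int_{T_x^*M}b(x,\xi)\,e^{-2|\xi|^2}\,d\xi,\qquad h\to0 .
\end{equation}

Let $G\in C^\infty(M)$ be real, and let $\beta\in C_c^\infty(\R)$,
$0\le\beta\le1$. The operator $A_h=G\,\beta(h^2L)\,G$ is pseudodifferential, with
principal symbol $G(y)^2\beta(|\xi|^2)$ \cite[Sect.~14.3]{Zwo12}. By Egorov's
theorem \cite[Sect.~15.2]{Zwo12}, the operator $e^{ihL/2}A_he^{-ihL/2}$ is, up to
$O(h)$ in norm, a pseudodifferential operator whose principal symbol is the
composition of this symbol with the geodesic flow at time $1$. On the other hand,
\eqref{bounded} gives
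\[
\<A_hw_h,w_h\>\le\|Gw_h\|_2^2\le C_0^2\|G\|_2^2 .
\]
We identify $T_x^*M$ with $T_xM$, apply \eqref{defect}, and let $\beta$ increase
to $1$. The result is
\[
\int_{T_xM}G(\exp_x\xi)^2\,e^{-2|\xi|^2}\,d\xi\le C_1\int_MG^2\,dy,
\qquad C_1=(2\pi)^nC_0^2 .
\]
Every nonnegative continuous function on $M$ is a uniform limit of such functions
$G^2$. So the image of $e^{-2|\xi|^2}d\xi$ under $\exp_x$ is at most $C_1\,dy$.
For any ball $U\subset T_xM$ we obtain
\[
\int_Ue^{-2|\xi|^2}\,d\xi\le C_1\vol(\exp_xU)\le C_1\int_U|\det d\exp_x(\xi)|\,d\xi .
\]
Shrinking $U$ to a point $\xi$, we get $|\det d\exp_x(\xi)|\ge e^{-2|\xi|^2}/C_1>0$.
Hence $x$ has no conjugate points.
\end{proof}

\bigskip
\section{Jackson's inequality with the sharp constant}

\subsection{Modulus of continuity and main result}

Recall that $T^t=T^t_\nu$, where $\nu=N/2-1$ is admissible. Let $q$ be the first
positive zero of $j_\nu$. Consider the measure
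\[
d\mu_t(x,y)=d\sigma_{x,t}(y)\,dx
\]
on $M\times M$. It is supported in $\{d(x,y)\le t\}$. Since $T^t$ is
self-adjoint, it is symmetric, and both of its marginals equal $dx$. For
$f\in L^p(M)$ put
\[
D_t(f)=\iint|f(x)-f(y)|^p\,d\mu_t(x,y),\qquad
\omega(\delta,f)_p=\sup_{0\le t\le\delta}D_t(f)^{1/p}.
\]
Let $\Pi_\sigma$ be the span of the $\varphi_k$ with $\lambda_k<\sigma$, and let
\[
E_\sigma(f)_p=\inf\{\|f-g\|_p\colon g\in\Pi_\sigma\}.
\]

\begin{theorem}\label{jackson}
Let $1\le p\le2$, $\sigma>0$ and $\gamma=q^2\sqrt{8/N}$. For every $f\in L^p(M)$,
\begin{equation}\label{jack}
E_\sigma(f)_p\le2^{1/p-1}\,\omega\Bigl(\frac\gamma\sigma,f\Bigr)_p .
\end{equation}
The constant $2^{1/p-1}$ cannot be decreased for any $\sigma$, even if
$\gamma/\sigma$ is replaced by an arbitrarily large number.
\end{theorem}

\begin{remark}
The proof of \eqref{jack} follows the scheme of \cite{Che92,Gor99}, with the weight
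of V.A.~Yudin \cite{Yud81}. What was missing on a general manifold is the
positivity of the two kernels that this scheme compares. The lower bound is a
lacunary construction of a kind that is customary in this subject; see
\cite{Ber67,AreChe81,Iva92}. We do not claim that $\gamma$ is the least possible
step.
\end{remark}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{neg}
If $1\le p\le2$ and $f\in L^p(M)$, there are numbers $c_k\ge0$ such that
\[
D_t(f)=\sum_{k\ge1}c_k\bigl(1-j_\nu(t\lambda_k)\bigr),\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
For $g\in L^2(M)$,
\begin{equation}\label{l2}
\iint|g(x)-g(y)|^2\,d\mu_t=2\|g\|_2^2-2\<T^tg,g\>
=2\sum_{k\ge1}\bigl(1-j_\nu(t\lambda_k)\bigr)|\<g,\varphi_k\>|^2 .
\end{equation}
This settles the case $p=2$. For $p<2$, homogeneity and rotation invariance give a
constant $C_p>0$ such that
\[
|f(x)-f(y)|^p=C_p\int_{\mathbb C}|g_\zeta(x)-g_\zeta(y)|^2\,
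\frac{d^2\zeta}{|\zeta|^{2+p}},\qquad g_\zeta=e^{i\Re(\bar\zeta f)}.
\]
Apply \eqref{l2} to $g_\zeta$ and use Tonelli's theorem. The resulting $c_k$ are
finite, since $D_1(f)<\infty$ and $j_\nu(\lambda_k)<1$ for $k\ge1$.
\end{proof}

\begin{lemma}\label{yudin}
There are probability measures $\alpha$ on $[0,\infty)$ and $\beta$ on
$[0,\gamma]$ such that the functions
\[
H(r)=\int j_\nu(tr)\,d\alpha(t),\qquad Y(r)=\int j_\nu(tr)\,d\beta(t)
\]
satisfy $H\ge0$, $Y\le H$, and $H(r)=0$ for $r\ge1$.
\end{lemma}

\begin{proof}
On $\R^N$ let $u(x)=j_\nu(q|x|)$ for $|x|\le1$, and $u(x)=0$ otherwise. This is
the first Dirichlet eigenfunction of the unit ball, extended by zero. Thus
$u\ge0$ and $\|\nabla u\|_2=q\|u\|_2$, and the distribution $\rho=(\Delta+q^2)u$
is a positive multiple of the surface measure on the unit sphere. Put
\[
H(|\xi|)=\|u\|_2^{-2}\int_{\R^N}u(x)u(x-2\xi)\,dx .
\]
This function is nonnegative and positive definite, equals $1$ at the origin, and
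vanishes for $|\xi|\ge1$. Moreover,
\[
1-H(r)=\frac{\|u-u(\cdot-2re_1)\|_2^2}{2\|u\|_2^2}
\le\frac{2r^2\|\partial_1u\|_2^2}{\|u\|_2^2}=\frac{2q^2r^2}N .
\]

The function $w=u*\rho$ is nonnegative and is supported in $\{|x|\le2\}$. Its
Fourier transform is $\widehat w(\xi)=(q^2-|\xi|^2)\widehat u(\xi)^2$, where
$\widehat u$ is real and $|\widehat u|\le\widehat u(0)$. Put
$Y(|\xi|)=\widehat w(\gamma\xi/2)/\widehat w(0)$. Then
\[
Y(r)\le\Bigl(1-\frac{\gamma^2r^2}{4q^2}\Bigr)_+
=\Bigl(1-\frac{2q^2r^2}N\Bigr)_+\le H(r).
\]
Both $H(|\xi|)$ and $Y(|\xi|)$ are Fourier transforms of radial probability
measures, the second of which is supported in $\{|x|\le\gamma\}$. We take for
$\alpha$ and $\beta$ their images under $x\mapsto|x|$.
\end{proof}

\subsection{Proof of Theorem~\ref{jackson}}

\begin{proof}[Proof of inequality \eqref{jack}]
The operator
\[
A=H(\sqrt L/\sigma)=\int T^{t/\sigma}\,d\alpha(t)
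\]
maps $L^p(M)$ into $\Pi_\sigma$. It is associated with the symmetric positive
measure $m=\int\mu_{t/\sigma}\,d\alpha(t)$, whose marginals equal $dx$. By
Lemmas~\ref{neg} and~\ref{yudin},
\begin{align}
\iint|f(x)-f(y)|^p\,dm&=\sum_{k\ge1}c_k\bigl(1-H(\lambda_k/\sigma)\bigr)
\le\sum_{k\ge1}c_k\bigl(1-Y(\lambda_k/\sigma)\bigr)\notag\\
&=\int D_{t/\sigma}(f)\,d\beta(t)\le\omega(\gamma/\sigma,f)_p^p .\label{compare}
\end{align}

Let $Sg(x,y)=(g(x)-g(y))/2$. Clearly $\|Sg\|_{L^\infty(m)}\le\|g\|_\infty$. Since
$H\ge0$,
\[
\|Sg\|_{L^2(m)}^2=\tfrac12\<(I-A)g,g\>\le\tfrac12\|g\|_2^2 .
\]
The Riesz--Thorin theorem gives $\|Sg\|_{L^{p'}(m)}\le2^{-1/p'}\|g\|_{p'}$, where
$1/p+1/p'=1$. By the symmetry of $m$,
\[
\<f-Af,g\>=\iint\bigl(f(x)-f(y)\bigr)\overline{Sg(x,y)}\,dm .
\]
H\"older's inequality and \eqref{compare} now yield
$\|f-Af\|_p\le2^{-1/p'}\omega(\gamma/\sigma,f)_p$.
\end{proof}

\begin{proof}[Proof of the sharpness]
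Multiplying $dx$ by a constant, we may assume that $M$ has measure $1$. Let
$\varepsilon>0$ and $\ell\in\N$. Choose $\kappa>1$ so that
$j_\nu(r)\ge-\varepsilon$ for $r\notin[q,\kappa q)$.

Split $M$ into sets $M_1,\dots,M_\ell$ of measure $1/\ell$. Each $M_i$ carries a
Rademacher sequence, that is, a sequence tending weakly to zero in $L^2(M)$ whose
members equal $\pm1$ on $M_i$ and $0$ elsewhere. We can therefore choose, one
after another, members $f_i$ of these sequences and intervals
$[\Lambda_i,\Lambda_i']$ such that
\[
\Lambda_1=\sigma,\qquad\Lambda_{i+1}=\kappa\Lambda_i',\qquad
\|f_i-g_i\|_2\le\varepsilon/\ell,
\]
where $g_i$ is the orthogonal projection of $f_i$ onto the $\varphi_k$ with
$\lambda_k\in[\Lambda_i,\Lambda_i']$. Put $f=\sum f_i$ and $g=\sum g_i$. Then
$f=\pm1$, $\|f-g\|_2\le\varepsilon$ and $\|g_i\|_2^2\le1/\ell$.

For $t>0$, at most one of the intervals $[\Lambda_i,\Lambda_i']$ meets
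$[q/t,\kappa q/t)$. Consequently,
\[
\<T^tf,f\>\ge\<T^tg,g\>-2\varepsilon=\sum_i\<T^tg_i,g_i\>-2\varepsilon
\ge-\frac1\ell-3\varepsilon .
\]
As $|f(x)-f(y)|$ takes only the values $0$ and $2$, formula \eqref{l2} gives
\[
D_t(f)=2^{p-1}\bigl(1-\<T^tf,f\>\bigr)\le2^{p-1}\Bigl(1+\frac1\ell+3\varepsilon\Bigr),
\qquad t\ge0 .
\]

Let $P\in\Pi_\sigma$ be a best approximant of $f$ in $L^p(M)$. Then $\|P\|_p\le2$.
Since $\Pi_\sigma$ is finite-dimensional, $\|P\|_2\le C$ with $C$ independent of
$\varepsilon$ and $\ell$. Also $\<P,g\>=0$, so that
\[
E_\sigma(f)_p\ge|\<f-P,f\>|\ge1-|\<P,f-g\>|\ge1-C\varepsilon .
\]
It remains to let $\varepsilon\to0$ and $\ell\to\infty$.
\end{proof}

\end{document}
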